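\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\fx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sh}{sh}

\begin{document}
\title{Projection inequalities for sets of bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engel, Mitsis, Pelekis and Reiher bounded the $(n-1)$-dimensional Hausdorff measure of a weak antichain in $[0,1]^n$ by the total measure of its $n$ coordinate projections. We weaken their hypothesis and extend the inequality to every codimension: a set $A\subseteq[0,1]^n$ of pseudo-dimension at most $k$ is $k$-rectifiable and satisfies $\cH^k(A)\le\sum_{|I|=k}\cH^k(\pi_I(A))\le\binom nk$. We then prove a stronger inequality in which $n$ no longer appears. It implies that every set system of VC-dimension at most $k$ in a probability space has unnormalised $k$-dimensional Hausdorff measure at most $1$ in the symmetric difference metric. Both $\binom nk$ and $1$ are best possible. The main step is to show that all such set systems are $k$-rectifiable.
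\end{abstract}
\maketitle

\section{Introduction}

A family $\cC$ of subsets of a set $X$ \emph{shatters} a tuple $(x_1,\dots,x_j)\in X^j$, or the set of its entries, if for every $J\subseteq[j]=\{1,\dots,j\}$ some member of $\cC$ contains $x_i$ precisely when $i\in J$. The greatest length of a shattered tuple is the \emph{VC-dimension} of $\cC$. The basic result on this notion is the Sauer--Shelah lemma~\cite{Sauer}, which we quote in Pajor's form~\cite{Pajor}.

\begin{theorem}\label{thm:sauer}
A family $\cC$ of subsets of $[n]$ shatters at least $|\cC|$ subsets of $[n]$. In particular, if its VC-dimension is at most $k$, then $|\cC|\le\sum_{j\le k}\binom nj$.
\end{theorem}

This article proves continuous counterparts of Theorem~\ref{thm:sauer}. Our starting point is a continuous counterpart of Sperner's theorem. A set $A\subseteq\RR^n$ is a \emph{weak antichain} if there are no $a,b\in A$ with $a_i<b_i$ for all $i\in[n]$. For $I\subseteq[n]$ let $\pi_I\colon\RR^n\to\RR^I$ be the coordinate projection. We write $\cH^k$ for the Euclidean Hausdorff outer measure, normalised to agree with Lebesgue measure on $\RR^k$.

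\begin{theorem}[Engel, Mitsis, Pelekis and Reiher~\cite{EMPR}]\label{thm:EMPR}
Every weak antichain $A\subseteq[0,1]^n$ satisfies $\cH^{n-1}(A)\le\sum_{|I|=n-1}\cH^{n-1}(\pi_I(A))\le n$.
\end{theorem}

Janzer~\cite{J1} showed that the bound $n$ is attained by an antichain. Pelekis and Vlas\'ak~\cite{PV} obtained the bound $rn$ for sets meeting every chain in at most $r$ points (see also~\cite{Campbell}). Recently Dong and Mu~\cite{DM} found sharp inequalities for orders defined by convex cones, and settled the conjecture on skewed projections made in~\cite{EMPR}. All of these results concern codimension one and assume that chains are short. At the other extreme, Mitsis, Pelekis and Vlas\'ak~\cite{MPV} proved $\cH^1(A)\le n$ for chains $A\subseteq[0,1]^n$.

It turns out that no order is needed. Say that $A\subseteq\RR^n$ \emph{shatters $I\subseteq[n]$ at $t\in\RR^I$} if $\pi_I(A)$ meets all $2^{|I|}$ open orthants with apex $t$. The largest size of such a set $I$ is the \emph{pseudo-dimension} of $A$ (see~\cite{Pollard}). Chains have pseudo-dimension at most $1$, and weak antichains at most $n-1$. The converse fails: for $n\ge2$ the set of points of the cube with some coordinate equal to $\frac12$ has pseudo-dimension $n-1$, although its differences point in all directions.

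A subset of a metric space is \emph{$k$-rectifiable} if countably many Lipschitz images of subsets of $\RR^k$ cover it up to a set of $k$-dimensional Hausdorff measure zero.

\begin{theorem}\label{thm:cube}
Let $1\le k\le n$. If $A\subseteq[0,1]^n$ has pseudo-dimension at most $k$, then $A$ is $k$-rectifiable and
\[
\cH^k(A)\le\sum_{|I|=k}\cH^k\bigl(\pi_I(A)\bigr)\le\binom nk\,.
\]
The value $\cH^k(A)=\binom nk$ is attained, even by a set on which all these projections are injective.
\end{theorem}

The case $k=n-1$ already extends Theorem~\ref{thm:EMPR}. As in~\cite{EMPR}, the proof rests on a discrete variant. For other extensions of Theorem~\ref{thm:sauer} to grids we refer to~\cite{HL,Vershynin}.

\begin{theorem}\label{thm:discrete}
Let $0\le k\le n$. If a finite set $A\subseteq\RR^n$ has pseudo-dimension at most $k$, then $|A|\le\sum_{|I|=k}|\pi_I(A)|$.
\end{theorem}

One may identify $a\in[0,1]^n$ with the subset $\{(i,s)\colon s<a_i\}$ of $[n]\times[0,1]$. Then pseudo-dimension becomes VC-dimension, and the $\ell_1$-distance becomes the measure of the symmetric difference. So Theorem~\ref{thm:cube} deals with rather special set systems, and one would like a projection inequality for all of them.

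Let $(X,\mu)$ be a finite measure space. We regard a family $\cC$ of measurable sets as a subset of $L^1(\mu)$, with the metric $d(a,b)=\mu(a\triangle b)$. For subsets $E$ of $L^1(\mu)$, or of any other metric space, put
\[
\Lambda^k(E)=\lim_{\delta\to0}\inf\Bigl\{\sum\nolimits_j(\diam U_j)^k\colon E\subseteq\bigcup\nolimits_{j\in\mathbb N}U_j,\ \diam U_j\le\delta\Bigr\}\,.
\]
If $\mu(X)=1$ and $\cC$ has VC-dimension at most $k$, then by Haussler's packing theorem~\cite{Haussler} every $\eps$-separated subfamily, where $0<\eps\le1$, has at most $e(k+1)(2e/\eps)^k$ members. Hence the closure $K$ of $\cC$ is compact and
\begin{equation}\label{eq:haussler}
\Lambda^k(K)\le e(k+1)(4e)^k\,.
\end{equation}
The role of the projections is now played by the set $T(\cC)\subseteq X^k$ of those $k$-tuples that are shattered by subfamilies of $\cC$ of arbitrarily small diameter. Writing $\mu^k_*$ for the inner product measure, we can state our main result.

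\begin{theorem}\label{thm:main}
Let $k\ge1$ and let $\cC$ be a family of measurable sets of VC-dimension at most $k$ in a finite measure space $(X,\mu)$. Then $\cC$ is $k$-rectifiable and
\[
\Lambda^k(\cC)\le\mu^k_*\bigl(T(\cC)\bigr)\le\mu(X)^k\,.
\]
\end{theorem}

Thus the constant in~\eqref{eq:haussler} can be replaced by $1$, and this is optimal for every $k$. Indeed, for $0<s_1<\dots<s_k<1$ take the set of those $z\in[0,1]$ that exceed an odd number of the $s_j$. This family has VC-dimension $k$, and its parametrisation is injective and locally isometric for the $\ell_1$-norm. On $\ell_1^k$ the measure $\Lambda^k$ is $k!$ times Lebesgue measure (see~\cite{Kirchheim}), so the family has measure $1$.

Back in the cube, Theorem~\ref{thm:main} allows us to enlarge the left side of the projection inequality.

\begin{corollary}\label{cor:l1}
If $A$ is as in Theorem~\ref{thm:cube} and $\Lambda^k$ refers to the $\ell_1$-metric, then
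\[
\cH^k(A)\le\frac{\Lambda^k(A)}{k!}\le\sum_{|I|=k}\cH^k\bigl(\pi_I(A)\bigr)\,.
\]
\end{corollary}

This is stronger than Theorem~\ref{thm:EMPR} even for antichains. For the hexagon $a_1+a_2+a_3=\frac32$ in $[0,1]^3$ and $k=2$ the three terms are $3\sqrt3/4$, $2$ and $9/4$.

Theorem~\ref{thm:cube} needs only classical tools. The proof of Theorem~\ref{thm:main} also uses Reisner's inequality for zonoids~\cite{Reisner} and a rectifiability criterion from a preprint of Bate and Weigt~\cite{BW}.

\subsection*{Organisation}
Theorems~\ref{thm:discrete} and~\ref{thm:cube} are proved in Sections~\ref{sec:discrete} and~\ref{sec:cube}. Section~\ref{sec:rect}, which begins with an overview, establishes the rectifiability of set systems. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:l1}. Section~\ref{sec:conc} contains remarks and open problems.

\section{The discrete projection inequality}\label{sec:discrete}

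We adapt the usual inductive proof of the Sauer--Shelah lemma.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
The case $k=n$ is trivial, and if $k=0$, then $|A|\le1$. Let $0<k<n$ and argue by induction on $n$. Put $A'=\pi_{[n-1]}(A)$ and, for $s\in\RR$,
\[
A_s=\{y\in\RR^{n-1}\colon(y,s)\in A\text{ and }(y,s')\in A\text{ for some }s'<s\}\,.
\]
Then $|A|=|A'|+\sum_s|A_s|$, and $A'$ has pseudo-dimension at most $k$. If $A_s$ shatters $J$ at $t$, then $A$ shatters $J\cup\{n\}$ at $(t,s-\eps)$ for small $\eps>0$. So $A_s$ has pseudo-dimension at most $k-1$. Letting $I$ and $J$ range over the subsets of $[n-1]$ of sizes $k$ and $k-1$, we obtain
\[
|A|\le\sum_I|\pi_I(A')|+\sum_J\sum_s|\pi_J(A_s)|\le\sum_I|\pi_I(A)|+\sum_J|\pi_{J\cup\{n\}}(A)|\,.\qedhere
\]
\end{proof}

\section{Subsets of the cube}\label{sec:cube}

In this section $I$ ranges over the $k$-element subsets of $[n]$. We first use the discretisation of~\cite{EMPR} to get the projection inequality up to a constant factor.

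\begin{lemma}\label{lem:D}
There is a constant $D=D(n,k)$ such that every compact $A\subseteq[0,1]^n$ of pseudo-dimension at most $k$ satisfies $\cH^k(A)\le D\sum_I\cH^k(\pi_I(A))$.
\end{lemma}

\begin{proof}
Let $A_m=\{(\lfloor ma_1\rfloor,\dots,\lfloor ma_n\rfloor)\colon a\in A\}$. Rounding is monotone, so $A_m$ has pseudo-dimension at most $k$. By Theorem~\ref{thm:discrete}, $A$ is covered by at most $\sum_I|\pi_I(A_m)|$ cubes of diameter $\sqrt n/m$. Moreover, $m^{-k}|\pi_I(A_m)|$ is at most the volume of the $\sqrt k/m$-neighbourhood of the compact set $\pi_I(A)$, and this volume tends to $\cH^k(\pi_I(A))$ as $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:graphs}
Let $A$ be as in Lemma~\ref{lem:D}. For every $I$ there is a Borel null set $N_I\subseteq\RR^I$ such that $\pi_I$ is injective on $A\setminus\pi_I^{-1}(N_I)$, and this set is covered by countably many Lipschitz graphs over subsets of $\RR^I$.
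\end{lemma}

\begin{proof}
Fix $j\notin I$. For rational $q$ consider the $\sigma$-compact set
\[
\pi_I(\{a\in A\colon a_j<q\})\cap\pi_I(\{a\in A\colon a_j>q\})\,.
\]
If it had a Lebesgue density point $t$, then $A$ would shatter $I\cup\{j\}$ at $(t,q)$. So all these sets are null, which gives the injectivity.

Each point of $A'=\pi_{I\cup\{j\}}(A)$ is the apex of an open orthant missing $A'$. Sorting the points by the direction of this orthant, we write $A'$ as a union of $2^{k+1}$ reflected weak antichains. On a weak antichain the orthogonal projection along $(1,\dots,1)$ has a Lipschitz inverse. Hence each of these sets lies in the image of a Lipschitz map $f\colon\RR^k\to\RR^{I\cup\{j\}}$. By~\cite[3.2.2, 3.2.3]{Federer}, the points at which $\pi_I\circ f$ has no invertible derivative are mapped by $\pi_I\circ f$ to a null set, and the other points are covered by countably many sets on which $\pi_I\circ f$ is bi-Lipschitz. So, apart from points lying over a null set, $A'$ is covered by countably many Lipschitz graphs over $\RR^I$. Choosing one graph for each $j\notin I$ in all possible ways proves the lemma.
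\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Since the orthants are open, the closure $\bar A$ has pseudo-dimension at most $k$. By Lemma~\ref{lem:D} the Borel set $\bar A\cap\bigcap_I\pi_I^{-1}(N_I)$ has finite measure and all its compact subsets are null. So it is null, and Lemma~\ref{lem:graphs} shows that $\bar A$ is $k$-rectifiable.

Let $\tau_I(a)$ be the coordinates of a unit $k$-vector spanning the approximate tangent plane of $\bar A$ at $a$. The area formula~\cite[3.2.20]{Federer} and the injectivity in Lemma~\ref{lem:graphs} give
\begin{equation}\label{eq:area}
\sum_I\cH^k\bigl(\pi_I(E)\bigr)=\int_E\sum_I|\tau_I|\,d\cH^k\ge\cH^k(E)
\end{equation}
for all Borel sets $E\subseteq\bar A$, because $\sum_I\tau_I^2=1$. As in~\cite{EMPR}, choose Borel sets $E_I\supseteq\pi_I(A)$ with $\cH^k(E_I)=\cH^k(\pi_I(A))$. Applying~\eqref{eq:area} to $E=\bar A\cap\bigcap_I\pi_I^{-1}(E_I)\supseteq A$ proves the inequality.

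For the extremal example we follow Janzer's idea~\cite{J1} of applying singular functions to the coordinates. Let $V\subseteq\RR^n$ consist of the vectors $(f(1),\dots,f(n))$, where $f$ is a polynomial of degree less than $k$. Each $\pi_I\colon V\to\RR^I$ is bijective. Any $k+1$ coordinates satisfy a non-trivial rational linear relation on $V$, and a hyperplane cannot meet all open orthants with a common apex. So $V$ has pseudo-dimension $k$.

By Mycielski's theorem~\cite{Mycielski}, there is a subset of $\RR$ that is linearly independent over $\mathbb Q$ and contains a Cantor set in every interval. Inside it choose disjoint $\sigma$-compact sets $S_1,\dots,S_n$, each containing a Cantor set in every interval. Then $S_i$ carries a non-atomic probability measure of full support. Its distribution function $h_i\colon\RR\to(0,1)$ is an increasing homeomorphism, and $h_i(S_i)$ has measure $1$. The set $A=(h_1\times\dots\times h_n)(V)$ has pseudo-dimension $k$, and all $\pi_I$ are injective on it. The Borel sets $A_I=\{a\in A\colon a_i\in h_i(S_i)\text{ for all }i\in I\}$ are mutually disjoint by the linear independence, and $\cH^k(A_I)\ge\cH^k(\pi_I(A_I))=1$. Hence $\cH^k(A)\ge\binom nk$.
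\end{proof}

\section{Set systems}\label{sec:rect}

\subsection{Overview}
Let $\cC$ be as in Theorem~\ref{thm:main} and let $K$ be its closure in $L^1(\mu)$. The goal of this section is the following.

\begin{prop}\label{prop:rect}
The set $K$ is $k$-rectifiable.
\end{prop}

We make some reductions, which stay in force until Theorem~\ref{thm:main} is proved. By scaling, $\mu(X)=1$. We replace $\cC$ by a countable dense subfamily, which preserves $K$ and can only shrink $T(\cC)$. The indicator functions of its members define a map $X\to\{0,1\}^{\mathbb N}$, and we replace $\mu$ by its image and $X$ by the support of this image. This preserves distances and the measure of $T(\cC)$. It does not increase the VC-dimension, since every cylinder set meeting the support has a non-empty preimage.

So $X$ is now a closed subset of $\{0,1\}^{\mathbb N}$ and $\cC$ is a countable family of clopen sets. We identify sets with their indicator functions and fix a Borel map $(c,z)\mapsto c(z)\in\{0,1\}$ on $K\times X$ that represents each $c\in K$ and is the true indicator for $c\in\cC$. Closed balls in $L^1(\mu)$ are denoted by $B(c,r)$. A tuple is \emph{shattered at} $c\in K$ if it is shattered by $\cC\cap B(c,\delta)$ for every $\delta>0$. The empty tuple is shattered at every point of $K$.

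\begin{fact}\label{fact}
\begin{enumerate}[label=\upshape(\roman*)]
\item If some $k$-tuple is shattered by both $\cC\cap B(c,\delta)$ and $\cC\cap B(c',\delta)$, where $c,c'\in K$, then $d(c,c')\le2^{k+1}\delta$.
\item If a tuple is shattered at $c$, then there is a null set $N$ such that, for every finite $Z\subseteq X\setminus N$ and $\delta>0$, the tuple is shattered by the members of $\cC\cap B(c,\delta)$ agreeing with $c$ on $Z$.
\end{enumerate}
\end{fact}

\begin{proof}
(i) Take $2^k$ witnesses in each ball. If $d(c,c')>2^{k+1}\delta$, then at some $y\in c\triangle c'$ every witness agrees with the centre of its ball. Appending $y$ yields a shattered $(k+1)$-tuple.

(ii) Take witnesses in $B(c,2^{-j})$ for every $j$ and apply the Borel--Cantelli lemma.
\end{proof}

Put $T=T(\cC)$. By compactness and (i), every $\fx\in T$ is shattered at exactly one point $p(\fx)\in K$. For closed $E\subseteq K$ let $O_\delta(E)$ be the open set of $k$-tuples that are shattered by $\cC\cap B(c,\delta)$ for some $c\in E$. Then
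\begin{equation}\label{eq:O}
p^{-1}(E)=\bigcap_{\delta>0}O_\delta(E)\,,
\end{equation}
so $T$ and $p$ are Borel.

It helps to picture a point $y\in X$ as a hyperplane cutting $K$ in two, and $p(\fx)$ as the intersection of $k$ such hyperplanes. We show that these intersections account for almost all of $K$, that moving one hyperplane makes $p(\fx)$ run along a curve, and that these curves have $k$ independent directions.

\begin{lemma}\label{lem:dom}
If $E\subseteq K$ is a Borel set with $\Lambda^k(E)>0$, then $\mu^k(p^{-1}(E))>0$.
\end{lemma}

A \emph{block} is a set of the form $\Omega=\{\fx\in T\colon c_\tau(x_i)=\tau_i\text{ for all }\tau\text{ and }i\}$, where $c_\tau\in\cC$ for $\tau\in\{0,1\}^k$. There are countably many blocks and they cover $T$. A \emph{line in direction $i$} is obtained by fixing all coordinates of a $k$-tuple but the $i$-th. We write $\fx[y]$ for its point with $i$-th coordinate $y$.

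\begin{lemma}\label{lem:curves}
For every block $\Omega$ and $i\in[k]$ there is a weakly$^*$ Borel map $w_i$ from $\Omega$ to the finite signed measures on $X$ with the following property. Take a line in direction $i$ such that $J=\{y\colon\fx[y]\in\Omega\}$ has measure $\ell>0$. Then there are a map $t\colon J\to[0,\ell]$ sending $\mu|_J$ to Lebesgue measure, a map $G\colon[0,\ell]\to L^1(\mu)$ of bounded variation with $d(G(s),G(s'))\ge|s-s'|$, and a measurable family of signed measures $\omega_s$, such that
\[
p(\fx[y])=G(t(y))\quad\text{and}\quad w_i(\fx[y])=\omega_{t(y)}\qquad\text{for almost all }y\in J\,.
\]
Moreover,
\begin{enumerate}[label=\upshape(\alph*)]
\item for clopen $Y\subseteq X$ we have $\frac d{ds}\mu(Y\cap G(s))=\omega_s(Y)$ for almost all $s$;
\item the image of $\mu|_J$ under $y\mapsto(t(y),y)$ is at most $|\omega_s|(dy)\,ds$, and $\int_0^\ell|\omega_s|\,ds\le\mu$;
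\item for almost all $s$ and $|\omega_s|$-almost all $z$ we have $\fx[z]\in T$ and $p(\fx[z])=G(s)$.
\end{enumerate}
\end{lemma}

Given a block $\Omega$, let $\rho$ be the image of $\mu^k|_\Omega$ under $p$, and let $\mu^k|_\Omega=\int\rho_c\,d\rho(c)$ be the disintegration along $p$.

\begin{lemma}\label{lem:indep}
For $\rho$-almost every $c$ there are clopen sets $Y_1,\dots,Y_k$ such that no proper linear subspace of $\RR^k$ contains the vectors $v_i(\fx)=\bigl(w_i(\fx)(Y_l)\bigr)_{l\in[k]}$ for all $i$ and $\rho_c$-almost all $\fx$.
\end{lemma}

We combine these lemmas with the following criterion. A \emph{cone} is a set $\{v\in\RR^k\colon\ip ve\ge\alpha|v||e|\}$ with $e\ne0$ and $0<\alpha<1$. Cones $C_1,\dots,C_k$ are \emph{independent} if any non-zero vectors, one from each, are linearly independent. Given a Lipschitz map $\varphi\colon K\to\RR^k$, a Borel set $N\subseteq K$ is \emph{$C$-null} if $\gamma^{-1}(N)$ is null for every bi-Lipschitz map $\gamma$ from a compact subset of $\RR$ into $K$ with $(\varphi\circ\gamma)'\in C\setminus\{0\}$ almost everywhere.

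\begin{theorem}[Bate; Bate and Weigt]\label{thm:BW}
Let $E$ be a Borel subset of a compact metric space $K$ with $\Lambda^k(E)<\infty$, let $\varphi\colon K\to\RR^k$ be Lipschitz, and let $C_1,\dots,C_k$ be independent cones. If, for each $l$, every $C_l$-null subset of $E$ has $\Lambda^k$-measure zero, then $E$ is $k$-rectifiable.
\end{theorem}

Indeed, by~\cite[Corollary~5.8]{Bate} the hypothesis provides $\Lambda^k|_E$ with $k$ independent Alberti representations, so that~\cite[Theorem~1.1]{BW} applies.

\begin{proof}[Proof of Proposition~\ref{prop:rect} assuming Lemmas~\ref{lem:dom}--\ref{lem:indep}]
By~\eqref{eq:haussler} it suffices to find a rectifiable subset of positive measure in every Borel set $E\subseteq K$ with $\Lambda^k(E)>0$. By Lemma~\ref{lem:dom}, there is a block $\Omega$ for which $\rho$ and $\Lambda^k|_E$ are not mutually singular. Shrinking $E$, we may assume $\Lambda^k|_E\ll\rho$.

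For almost every $c\in E$ take $Y_1,\dots,Y_k$ from Lemma~\ref{lem:indep}. The supports of the distributions of $v_1,\dots,v_k$ under $\rho_c$ together contain a basis of $\RR^k$. So there are independent cones $C_1,\dots,C_k$ with rational parameters such that
\begin{equation}\label{eq:cones}
\rho_c\bigl(\{\fx\colon v_i(\fx)\in C_l\setminus\{0\}\text{ for some }i\}\bigr)>0\qquad\text{for every }l\in[k]\,.
\end{equation}
There are only countably many choices, so after shrinking $E$ again the same sets and cones work for all $c\in E$. Put $\varphi(c)=(\mu(Y_l\cap c))_{l\in[k]}$.

Let $N\subseteq E$ be $C_l$-null and consider a line as in Lemma~\ref{lem:curves}. Almost all values of $G$ lie in $K$. Its variation function is differentiable almost everywhere, so countably many sets on which $G$ is bi-Lipschitz cover almost all of $[0,\ell]$. Hence $G(s)\notin N$ for almost all $s$ with $(\varphi\circ G)'(s)\in C_l\setminus\{0\}$. By (a) and Fubini's theorem, the set of $\fx\in\Omega$ with $p(\fx)\in N$ and $v_i(\fx)\in C_l\setminus\{0\}$ is null for every $i$. Now~\eqref{eq:cones} gives $\rho(N)=0$, whence $\Lambda^k(N)=0$. By Theorem~\ref{thm:BW}, $E$ is rectifiable.
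\end{proof}

\subsection{Sampling}
We apply Theorem~\ref{thm:sauer} to a random sample, an idea going back to Dudley~\cite{Dudley}.

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
By~\eqref{eq:haussler} and the upper density theorem~\cite[2.10.19]{Federer}, we may shrink $E$ to a compact set such that $\nu=\Lambda^k|_E$ is non-zero and, for some $L$, satisfies $\nu(B(c,r))\le Lr^k$ for all $c\in E$ and $r>0$. For $Z\subseteq\cC$ let $\sh Z$ be the set of $k$-tuples shattered by $Z$. We claim that
\begin{equation}\label{eq:sample}
\mu^k(\sh Z)\ge\nu(\bar Z)/L\,.
\end{equation}
Assume $\nu(\bar Z)>0$, and let $f(N)$ be the expected number of traces of $Z$ on $N$ independent $\mu$-random points. Let $q$ be a finitely supported probability measure on $Z$. By the Cauchy--Schwarz inequality, the number of traces is at least the reciprocal of the probability that two independent $q$-random members have the same trace. So Jensen's inequality gives
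\[
\frac1{f(N)}\le\iint\bigl(1-d(a,b)\bigr)^N\,dq(a)\,dq(b)\,.
\]
Letting $q$ converge weakly to $\nu|_{\bar Z}/\nu(\bar Z)$, we obtain
\[
\frac1{f(N)}\le\frac1{\nu(\bar Z)}\int_0^\infty Lr^k\,Ne^{-Nr}\,dr=\frac{L\,k!}{\nu(\bar Z)N^k}\,.
\]
On the other hand, Theorem~\ref{thm:sauer} gives $f(N)\le\binom Nk\mu^k(\sh Z)+O(N^{k-1})$, and~\eqref{eq:sample} follows.

Let $\delta>0$. The symmetric differences of members of $\cC$ form a family of finite VC-dimension. So by the $\eps$-net theorem~\cite{HW} some finite set $S\subseteq X$ meets all of those that have measure exceeding $\delta$. Partition the members of $\cC$ within distance $\delta$ of $E$ according to their traces on $S$. The classes $Z$ have diameter at most $\delta$, so $\sh Z\subseteq O_{2\delta}(E)$, and their closures cover $E$. The sets $\sh Z$ are mutually disjoint, because a $k$-tuple shattered by two classes could be extended by a point of $S$ on which the classes differ. Summing~\eqref{eq:sample} yields $\mu^k(O_{2\delta}(E))\ge\nu(E)/L$, and~\eqref{eq:O} completes the proof.
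\end{proof}

\subsection{Curves}
\begin{proof}[Proof of Lemma~\ref{lem:curves}]
Fix a line, let $\fx'$ be the tuple of its $k-1$ fixed coordinates, and put $g_y=p(\fx[y])$ for $y\in J$. Say that $(y,z)\in X^2$ \emph{admits} a pattern $(e,f)\in\{0,1\}^2$ if the sets $c\in\cC$ with $c(y)=e$ and $c(z)=f$ shatter $\fx'$. No pair admits all four patterns. Fact~\ref{fact}(ii) and the definition of a block yield the following.
\begin{enumerate}[label=(\arabic*)]
\item For every $y'\in J$, almost every pair $(y,z)$ admits $(g_{y'}(y),g_{y'}(z))$.
\item For every $y\in J$ and almost every $z$, the pair $(y,z)$ admits $(0,g_y(z))$ and $(1,g_y(z))$.
\item Every pair in $J^2$ admits $(0,0)$ and $(1,1)$.
\end{enumerate}

\textbf{Part I: an order on $J$.} For $y,z\in J$ write $z\prec y$ if $g_y(z)=1$. By (2), almost every $(y,z)\in J^2$ admits $(0,1)$ if $z\prec y$, and $(1,0)$ otherwise. Symmetrically, it admits $(1,0)$ if $y\prec z$, and $(0,1)$ otherwise. By (3) it cannot admit both, so exactly one of $z\prec y$ and $y\prec z$ holds. Almost every triple with $z\prec y\prec y'$ satisfies $z\prec y'$, for otherwise $(y,z)$ would also admit $(1,0)$, by (1). Thus $\prec$ orders almost every finite tuple from $J$ linearly.

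Put $t(y)=\mu(J\cap g_y)$. Then $\int_Jt^{m-1}d\mu$ is the measure of the set of tuples in $J^m$ whose first entry is the largest, which is $\ell^m/m$ by symmetry. Since moments determine a measure on $[0,\ell]$, the map $t$ sends $\mu|_J$ to Lebesgue measure. By transitivity $z\prec y$ implies $t(z)\le t(y)$ for almost all pairs. So $z\prec y$ is almost everywhere equivalent to $t(z)<t(y)$.

\textbf{Part II: the map $G$.} For almost all $(y,y',y'',z)\in J^3\times X$ with $t(y')<t(y)<t(y'')$ we have
\begin{equation}\label{eq:between}
g_{y'}(z)=g_{y''}(z)\quad\Longrightarrow\quad g_y(z)=g_{y'}(z)\,.
\end{equation}
Indeed, $g_{y'}(y)=0$ and $g_{y''}(y)=1$, so otherwise (1) and (2) would show that $(y,z)$ admits all four patterns.

By Fubini's theorem we can choose $y_1,y_2,\ldots\in J$ such that the numbers $t(y_j)$ are distinct and dense in $[0,\ell]$, and such that the above statements hold for almost all values of the remaining variables when some variables are replaced by distinct $y_j$. For almost every $z$, the value $g_{y_j}(z)$ is then a monotone function of $t(y_j)$. So there are Borel functions $a\colon X\to\{0,1\}$, $\eps\colon X\to\{-1,0,1\}$ and $\theta\colon X\to[0,\ell]$ such that the indicator functions
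\[
G(s)=a+\eps\cdot\mathbf 1_{\{\theta<s\}}
\]
satisfy $g_{y_j}(z)=G(t(y_j))(z)$ for almost all $z$, unless $\eps(z)\ne0$ and $\theta(z)=t(y_j)$. Let $\sigma$ be the image of $\mu|_{\{\eps\ne0\}}$ under $\theta$. For almost every $y\in J$ the number $t(y)$ lies in $(0,\ell)$ and is not an atom of $\sigma$. Applying~\eqref{eq:between} with terms $y_j$ on both sides of $y$, we get $g_y=G(t(y))$ for almost all $y\in J$.

By Part~I we have $\eps=1$ and $\theta=t$ almost everywhere on $J$. So $\sigma$ dominates Lebesgue measure. As $d(G(s),G(s'))=\sigma([s,s'))$ for $s<s'$, the map $G$ has the required metric properties.

\textbf{Part III: the derivative.} Disintegrate $\mu|_{\{\eps\ne0\}}=\int\mu_s\,d\sigma(s)$ along $\theta$. Let $\sigma'$ be the density of the absolutely continuous part of $\sigma$, and put $\omega_s=\sigma'(s)\,\eps\mu_s$. Differentiating
\[
\mu(Y\cap G(s))=\mu(Y\cap a)+\int_{[0,s)}(\eps\mu_r)(Y)\,d\sigma(r)
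\]
gives (a). The image measure in (b) is at most $\mu_s(dy)\,d\sigma(s)$ and its first marginal is absolutely continuous. This proves the first half of (b), and the second half is clear.

For (c), choose a countable dense set $Q\subseteq[0,\ell]$ such that $\fx'$ is shattered at $G(q)$ for all $q\in Q$. Let $z$ avoid the null sets that Fact~\ref{fact}(ii) attaches to the functions $G(q)$. Suppose that $\eps(z)\ne0$ and that $s=\theta(z)\in(0,\ell)$ is not an atom of $\sigma$. For $q<s<q'$ in $Q$ the functions $G(q)$ and $G(q')$ differ at $z$, and both tend to $G(s)$ as $q,q'\to s$. Hence $\fx[z]$ is shattered at $G(s)$. Together with $\int|\omega_s|\,ds\le\mu$ this proves (c).

It remains to define $w_i$ measurably on all lines at once. By (a), for almost every $y\in J$ and each of the countably many clopen sets $Y$,
\[
\omega_{t(y)}(Y)=\lim_{m\to\infty}m^2\int_{\{z\in J\colon|t(z)-t(y)|<1/m\}}\operatorname{sgn}\bigl(t(z)-t(y)\bigr)\,\mu(Y\cap g_z)\,d\mu(z)\,.
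\]
These integrals are Borel functions of $\fx[y]\in\Omega$. If the limits exist and are bounded uniformly in $Y$, they determine a signed measure, which we call $w_i(\fx[y])$. Otherwise we put $w_i(\fx[y])=0$.
\end{proof}

\subsection{Independence}
In the hyperplane picture, the $i$-th curve through $p(\fx)$ crosses the hyperplane $x_i$ and stays inside the others. We prove an infinitesimal form of this statement.

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
By (b) we have $w_i\ne0$ almost everywhere. With $\|\cdot\|$ denoting total variation, define a positive semidefinite kernel on the clopen sets by
\[
\Gamma_c(Y,Y')=\sum_{i=1}^k\int\frac{w_i(\fx)(Y)\,w_i(\fx)(Y')}{\|w_i(\fx)\|^2}\,d\rho_c(\fx)\,.
\]
We must show that its rank is at least $k$ for $\rho$-almost all $c$. Suppose not. Then there are a Borel set $U$ with $\rho(U)>0$, a number $j<k$ and clopen sets $Y_1,\dots,Y_j$ such that, for all $c\in U$, both $\Gamma_c$ and the matrix $(\Gamma_c(Y_l,Y_{l'}))_{l,l'\in[j]}$ have rank $j$. Put $v_i(\fx)=(w_i(\fx)(Y_l))_{l\in[j]}\in\RR^j$.

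For $c\in U$ let $e_c(Y)$ be the result of applying the inverse of this matrix to $(\Gamma_c(Y_l,Y))_{l\in[j]}$. Then $e_c$ is an $\RR^j$-valued measure depending measurably on $c$. The rank condition says that $w_i(\fx)(Y)=\ip{v_i(\fx)}{e_c(Y)}$ for all $i$, all $Y$ and $\rho_c$-almost all $\fx$. Write $e_c=u_cm_c$, where $m_c=|e_c|$ and $u_c(z)\in\RR^j$ is jointly Borel in $c$ and $z$. For almost all $\fx\in\Omega_U=\Omega\cap p^{-1}(U)$ we obtain
\begin{equation}\label{eq:polar}
|w_i(\fx)|=\bigl|\ip{v_i(\fx)}{u_{p(\fx)}(\cdot)}\bigr|\,m_{p(\fx)}\,.
\end{equation}
On a line in direction $i$ both $p$ and $v_i$ are functions of $t$. So the first half of (b) implies that $\ip{v_i(\fx)}{u_{p(\fx)}(x_i)}\ne0$ almost everywhere on $\Omega_U$. We shall prove that
\begin{equation}\label{eq:dual}
\ip{v_i(\fx)}{u_{p(\fx)}(x_l)}=0\quad\text{almost everywhere on $\Omega_U$ whenever }i\ne l\,.
\end{equation}
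Then $v_1(\fx),\dots,v_k(\fx)$ are linearly independent vectors in $\RR^j$, which is absurd.

Suppose that~\eqref{eq:dual} fails, say for $i=2$ and $l=1$. Then there are $\delta>0$ and balls $Q,Q'\subseteq\RR^j$, with $|\ip vu|\ge\delta$ for all $v\in Q$ and $u\in Q'$, such that the set of $\fx\in\Omega_U$ with $v_2(\fx)\in Q$ and $u_{p(\fx)}(x_1)\in Q'$ has positive measure. Fix $x_3,\dots,x_k$ so that the corresponding section $\Omega'\subseteq X^2$ of this set has positive measure and~\eqref{eq:polar} holds almost everywhere on the section of $\Omega_U$. We suppress these coordinates from now on.

Disintegrate the image of $\mu^2|_{\Omega'}$ under $\fx\mapsto(p(\fx),x_1)$ as $\xi_c(dx_1)\,d\lambda(c)$, with probability measures $\xi_c$. The measure $\lambda$ is non-zero. It has no atoms, because the maps $G$ are injective and the maps $t$ have non-atomic distributions.

If a Borel set $N\subseteq U\times X$ has an $m_c$-null section over every $c$, then $(p(\fx),x_1)\notin N$ almost everywhere, by~\eqref{eq:polar} and the first half of (b) in direction $1$. Taking for $N$ a set that carries the singular parts of the $\xi_c$, we see that $\xi_c\ll m_c$ for $\lambda$-almost all $c$. So the minimum $\zeta_c$ of the measures $\xi_c$ and $m_c$ is non-zero. It is concentrated on $\{u_c\in Q'\}$, whence~\eqref{eq:polar} gives
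\begin{equation}\label{eq:lower}
|w_2(\fx)|\ge\delta\,\zeta_{p(\fx)}\qquad\text{for almost all }\fx\in\Omega'\,.
\end{equation}

Let $\Pi$ be the image of the measure $|w_2(\fx)|(dz)\,d\mu^2(\fx)$ on $\Omega'\times X$ under the map $(\fx,z)\mapsto(p(\fx),x_1,z)$. By the second half of (b) in direction $2$, its marginal on $X^2$ is at most $\mu^2$. By (c), it is concentrated on the triples $(c,x_1,z)$ with $c=p(x_1,z)$. By~\eqref{eq:lower}, it dominates $\delta\,\zeta_c(dx_1)\,\zeta_c(dz)\,d\lambda(c)$. Consequently, for every Borel set $W\subseteq K$ the measure
\[
\delta\int_W\zeta_c\otimes\zeta_c\,d\lambda(c)
\]
has a density $P_W$ with respect to $\mu^2$ that satisfies $0\le P_W\le1$ and vanishes outside $p^{-1}(W)$.

Regard $P_W$ as a Hilbert--Schmidt operator on $L^2(\mu)$. It is self-adjoint and positive semidefinite, since $\ip{P_Wf}f=\delta\int_W(\int f\,d\zeta_c)^2\,d\lambda(c)$ for bounded Borel $f$. Its operator norm satisfies
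\[
\|P_W\|^2\le\int P_W^2\,d\mu^2\le\int P_W\,d\mu^2\le\delta\lambda(W)\,.
\]
For disjoint $W$ and $W'$ the kernels live on disjoint sets, so the product of the two operators has trace zero. As both are positive semidefinite, the product itself vanishes and their ranges are orthogonal. Hence every finite Borel partition $K=W_1\cup\dots\cup W_r$ satisfies
\[
\|P_K\|^2=\max_h\|P_{W_h}\|^2\le\delta\max_h\lambda(W_h)\,.
\]
Since $\lambda$ has no atoms, it follows that $P_K=0$. But $\lambda$ and almost all $\zeta_c$ are non-zero. This contradiction proves~\eqref{eq:dual}.
\end{proof}

\section{Proof of the main Theorem}\label{sec:main}

Rectifiability lets us pass to tangent spaces, where the points of $X$ act as genuine half-spaces. This phenomenon is familiar from the work of Cheeger and Kleiner~\cite{CK} on maps into $L^1$. The sharp constant comes from the following result.

\begin{theorem}[Reisner~\cite{Reisner}]\label{thm:reisner}
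Let $m$ be a finite measure on $X$ and let $u\colon X\to\RR^k$ be bounded and measurable. If $\|a\|=\int|\ip ua|\,dm$ is a norm on $\RR^k$ with open unit ball $U$, then
\[
\vol(U)\int_{X^k}\bigl|\det(u(y_1),\dots,u(y_k))\bigr|\,dm^k\ge2^k\,.
\]
\end{theorem}

This is the inequality $\vol(Z)\vol(Z^\circ)\ge4^k/k!$ for the zonoid $Z$ with support function $\|\cdot\|$, whose volume is $2^k/k!$ times the displayed integral.

\begin{lemma}\label{lem:local}
For $\Lambda^k$-almost every $c\in K$ and all $\eta>0$,
\[
\liminf_{r\to0}\,(2r)^{-k}\mu^k\bigl(O_{\eta r}(K\cap B(c,r))\bigr)\ge1\,.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rect} and~\cite[Lemma~4]{Kirchheim}, almost all of $K$ is covered by countably many bi-Lipschitz images $\psi(E)\subseteq K$ of compact sets $E\subseteq\RR^k$. Embed $L^1(\mu)$ isometrically into the space $C(X)^*$ of signed measures and extend $\psi$ to a Lipschitz map on $\RR^k$. By~\cite[Theorems~3.2 and~3.5]{AK}, at almost every $z$ the map $\psi$ has a weak$^*$ derivative $D\colon\RR^k\to C(X)^*$, and the distance between $\psi(z+a)$ and $\psi(z+b)$ is $\|b-a\|+o(|a|+|b|)$, where $\|a\|$ is the total variation of $Da$.

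It suffices to treat $c=\psi(z)$ for such a point $z\in E$ that is also a density point of $E$. Then $\|\cdot\|$ is a norm. Let $U$ be its open unit ball, and write $Da=\ip ua\,m$ with $u$ and $m$ as in Theorem~\ref{thm:reisner}.

Fix a finite set $F\subseteq U$. For $a\in F$ choose points $z+ra+o(r)$ in $E$ and call their images $c_{r,a}$. These lie in $K\cap B(c,r)$ for small $r$. For $\varnothing\ne P\subsetneq F$ put
\[
X_r^P=\bigl\{y\in X\colon c_{r,a}(y)=1\Leftrightarrow a\in P\bigr\}\quad\text{and}\quad
m^P=\Bigl(\min_{b\in P}\ip ub-\max_{a\in F\setminus P}\ip ua\Bigr)^+m\,.
\]
Notice that $m^P(X)$ is the $(m\otimes dh)$-measure of the set of pairs $(y,h)\in X\times\RR$ for which the half-space $\{a\colon\ip{u(y)}a>h\}$ has trace $P$ on $F$. We claim that
\begin{equation}\label{eq:cuts}
\mu(X_r^P)/r\to m^P(X)\qquad\text{as }r\to0\,.
\end{equation}
The measures $r^{-1}\mu|_{X_r^P}$ are bounded. Take any sequence $r\to0$ along which they have weak$^*$ limits $\lambda^P$. For distinct $a,b\in F$ let $\lambda_{ab}$ be the sum of the $\lambda^P$ with $b\in P$ and $a\notin P$. Then $\lambda_{ab}-\lambda_{ba}=D(b-a)$, while $\lambda_{ab}(X)+\lambda_{ba}(X)=\|b-a\|$ is the total variation of this measure. So $\lambda_{ab}=\ip u{b-a}^+m$, and hence $\lambda^P\le m^P$ for every $P$. But the $m^P$ with $b\in P$ and $a\notin P$ also sum to $\ip u{b-a}^+m$. Therefore $\lambda^P=m^P$ for every $P$, which proves~\eqref{eq:cuts}.

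Call $(P_1,\dots,P_k)$ \emph{good} if there is a set $F'\subseteq F$ of $\|\cdot\|$-diameter less than $\eta/2$ whose elements realise all $2^k$ patterns of membership in $P_1,\dots,P_k$. In this case $\{c_{r,a}\colon a\in F'\}$ shatters every tuple in $X_r^{P_1}\times\dots\times X_r^{P_k}$. By Fact~\ref{fact}(ii) for the empty tuple, almost all of these tuples lie in $O_{\eta r}(K\cap B(c,r))$ when $r$ is small. So~\eqref{eq:cuts} gives
\[
\liminf_{r\to0}r^{-k}\mu^k\bigl(O_{\eta r}(K\cap B(c,r))\bigr)\ge\sum_{(P_1,\dots,P_k)\text{ good}}\ \prod_{i=1}^km^{P_i}(X)\,.
\]
The right side is the measure of the set of tuples $((y_i,h_i))_{i\in[k]}$ whose half-spaces have good traces on $F$. Let $F$ increase to a dense subset of $U$. If the equations $\ip{u(y_i)}a=h_i$ have a unique solution $a$, and $a\in U$, then the traces are eventually good. By a linear change of variables, the measure of the set of these tuples is the left side of the inequality in Theorem~\ref{thm:reisner}. Hence it is at least $2^k$.
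\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:rect} it remains to show $\Lambda^k(K)\le\mu^k(T)$. Let $K_0$ be the set of points at which Lemma~\ref{lem:local} holds. Fix $\eta,\delta\in(0,1)$ and put $R=1+2^{k+1}\eta$. Consider the balls $B(c,Rr)$ with $c\in K_0$, $r<\delta$ and
\begin{equation}\label{eq:ball}
\mu^k\bigl(O_{\eta r}(K\cap B(c,r))\bigr)\ge(1-\eta)(2r)^k\,.
\end{equation}
If two such balls $B(c,Rr)$ and $B(c',Rr')$ of the normed space $L^1(\mu)$ are disjoint, then the distance between $B(c,r)$ and $B(c',r')$ exceeds $2^{k+1}\eta\max(r,r')$. By Fact~\ref{fact}(i) the corresponding sets in~\eqref{eq:ball} are disjoint subsets of $O_\delta(K)$. So every disjoint sequence $B_1,B_2,\dots$ of our balls satisfies
\[
\sum_j(\diam B_j)^k\le\frac{R^k}{1-\eta}\,\mu^k\bigl(O_\delta(K)\bigr)\,.
\]
By the $5r$-covering theorem~\cite[2.8.6]{Federer}, the sequence can be chosen so that, for every $N$, the set $K_0$ is covered by $B_1,\dots,B_N$ and the fivefold enlargements of the later balls. As the series converges, the contribution of these enlargements tends to zero when $N\to\infty$. Letting $\delta\to0$ and using~\eqref{eq:O}, we arrive at
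\[
\Lambda^k(K)=\Lambda^k(K_0)\le\frac{R^k}{1-\eta}\,\mu^k(T)\,.
\]
Finally let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:l1}]
On $\RR^n$ the measures $\Lambda^k$ and $\cH^k$ are comparable, so both are finite on $\bar A$. By Kirchheim's area formula~\cite{Kirchheim}, the density of $\Lambda^k$ with respect to $\cH^k$ on this rectifiable set is $2^k/\cH^k(B_1^n\cap V)$, where $V$ is the tangent plane and $B_1^n$ is the unit ball of $\ell_1^n$. Meyer and Pajor~\cite{MP} proved $\cH^k(B_1^n\cap V)\le2^k/k!$ for all $k$-dimensional subspaces $V$. Together with Borel regularity this gives the first inequality.

For the second, pass to the Borel set $E\supseteq A$ used after~\eqref{eq:area} and then to its compact subsets. We may thus assume that $A$ is compact. Give $X=[n]\times[0,1]$ the product of counting measure and Lebesgue measure. The sets $\{(i,s)\colon s<a_i\}$ with $a\in A$ form a family $\cC$ isometric to $A$. If $((i_1,s_1),\dots,(i_j,s_j))$ is shattered by $\cC$, then the indices are distinct and $A$ shatters $I=\{i_1,\dots,i_j\}$ at a point slightly above $(s_1,\dots,s_j)$. So $\cC$ has VC-dimension at most $k$. If the tuple lies in $T(\cC)$, then compactness gives some $a\in A$ with $a_{i_l}=s_l$ for all $l$. Hence $\mu^k_*(T(\cC))\le k!\sum_{|I|=k}\cH^k(\pi_I(A))$, and Theorem~\ref{thm:main} applies.
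\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{Skewed projections}
Dong and Mu~\cite{DM} proved $\cH^{n-1}(A)\le\cH^{n-1}(\Delta_i(A))$ for weak antichains, where $\Delta_i(a)=(a_j-a_i)_{j\ne i}$. The map $\Delta_i$ is injective on a weak antichain. The tangent hyperplanes have non-negative normal vectors, so the Jacobian of $\Delta_i$ on them is $\sum_I|\tau_I|$. For Borel weak antichains in the cube, \eqref{eq:area} therefore gives
\[
\cH^{n-1}(\Delta_i(A))=\sum_{|I|=n-1}\cH^{n-1}(\pi_I(A))\,.
\]
Thus Corollary~\ref{cor:l1} strengthens the skewed inequality for these sets as well.

\subsection{The cases of equality}
By~\eqref{eq:area}, a Borel set achieves equality in the first inequality of Theorem~\ref{thm:cube} if and only if almost all of its tangent planes are coordinate planes. We have not determined the extremal families in Theorem~\ref{thm:main}.

\begin{problem}
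Describe the families $\cC$ of VC-dimension $k$ in a probability space with $\Lambda^k(\cC)=1$.
\end{problem}

\subsection{The discrete case}
Janzer~\cite{J2} found the smallest gap in the discrete projection inequality for weak antichains of a given size. One may ask the same for Theorem~\ref{thm:discrete}.

\begin{problem}
Determine the minimum of $\sum_{|I|=k}|\pi_I(A)|-|A|$ over all $m$-element sets $A\subseteq\mathbb Z^n$ of pseudo-dimension at most $k$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{AK} L. Ambrosio and B. Kirchheim, \emph{Rectifiable sets in metric and Banach spaces}, Math. Ann. 318 (2000), 527--555.
\bibitem{Bate} D. Bate, \emph{Structure of measures in Lipschitz differentiability spaces}, J. Amer. Math. Soc. 28 (2015), 421--482.
\bibitem{BW} D. Bate and J. Weigt, \emph{Alberti representations and rectifiability of metric spaces}, arXiv:2501.02948.
\bibitem{Campbell} J. M. Campbell, \emph{On a conjecture on $k$-antichains in the unit $n$-cube}, arXiv:2606.28606.
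\bibitem{CK} J. Cheeger and B. Kleiner, \emph{Metric differentiation, monotonicity and maps to $L^1$}, Invent. Math. 182 (2010), 335--370.
\bibitem{DM} Y. Dong and L. Mu, \emph{Sharp projection inequalities for antichains in cone orders}, arXiv:2610.14563.
\bibitem{Dudley} R. M. Dudley, \emph{Central limit theorems for empirical measures}, Ann. Probab. 6 (1978), 899--929.
\bibitem{EMPR} K. Engel, Th. Mitsis, Chr. Pelekis and Chr. Reiher, \emph{Projection inequalities for antichains}, Israel J. Math. 238 (2020), 61--90.
\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{Haussler} D. Haussler, \emph{Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension}, J. Combin. Theory Ser. A 69 (1995), 217--232.
\bibitem{HL} D. Haussler and P. M. Long, \emph{A generalization of Sauer's lemma}, J. Combin. Theory Ser. A 71 (1995), 219--240.
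\bibitem{HW} D. Haussler and E. Welzl, \emph{$\eps$-nets and simplex range queries}, Discrete Comput. Geom. 2 (1987), 127--151.
\bibitem{J1} B. Janzer, \emph{A note on antichains in the continuous cube}, Mathematika 66 (2020), 514--516.
\bibitem{J2} B. Janzer, \emph{Projections of antichains}, Electron. J. Combin. 27 (2020).
\bibitem{Kirchheim} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.
\bibitem{MP} M. Meyer and A. Pajor, \emph{Sections of the unit ball of $\ell_p^n$}, J. Funct. Anal. 80 (1988), 109--123.
\bibitem{MPV} Th. Mitsis, Chr. Pelekis and V. Vlas\'ak, \emph{A continuous analogue of Erd\H os' $k$-Sperner theorem}, arXiv:1904.09625.
\bibitem{Mycielski} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. 55 (1964), 139--147.
\bibitem{Pajor} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Hermann, 1985.
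\bibitem{PV} Chr. Pelekis and V. Vlas\'ak, \emph{On $k$-antichains in the unit $n$-cube}, Publ. Math. Debrecen 96 (2020), 503--511.
\bibitem{Pollard} D. Pollard, \emph{Empirical processes: theory and applications}, IMS, 1990.
\bibitem{Reisner} S. Reisner, \emph{Zonoids with minimal volume-product}, Math. Z. 192 (1986), 339--346.
\bibitem{Sauer} N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A 13 (1972), 145--147.
\bibitem{Vershynin} R. Vershynin, \emph{Integer cells in convex sets}, arXiv:math/0403278.
\end{thebibliography}
\end{document}
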